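\documentclass[10pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}^1}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
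\newcommand{\I}{\mathcal{I}}
\newcommand{\bI}{\overline{\mathcal{I}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\hg}{\hat{g}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\De}{\Delta}

\title[Integrability of the parahoric isomonodromy equations]{A short proof of the integrability of the isomonodromy equations for parahoric formal types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bremer and Sage proved that the isomonodromy equations for connections on the projective line with singularities of parahoric formal type form an integrable Pfaffian system. We give a short, self-contained proof of their theorem. The formal normal forms at the poles determine a Maurer--Cartan form on the moduli space. The equations say that this form takes values in the Lie algebra of rational matrices and that the formal exponents are constant. Involutivity is then immediate, and one gauge transformation over the dual numbers shows that the rank is constant.
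\end{abstract}

\maketitle

\section{Introduction}

A family of linear differential equations with constant monodromy is governed by an overdetermined nonlinear system, and one needs to know that this system is consistent. The Fuchsian case goes back to Schlesinger \cite{Sc}. Jimbo, Miwa, and Ueno \cite{JMU} found the system for irregular singularities with regular semisimple leading terms and proved that it is completely integrable. Boalch \cite{Boa} interpreted their equations, by means of Stokes data, as a flat connection on a family of symplectic moduli spaces. A Hamiltonian account of this case is given in \cite{BHH}.

Less is known when the formal solutions are ramified. Bertola and Mo \cite{BM} allow a leading term of any Jordan type, under a genericity condition on the next term. Bremer and Sage \cite{BS1,BS2} replace the leading term by a regular stratum for a parahoric filtration, which admits every rational slope. They write the isomonodromy equations as generators of an ideal $\I$ of differential forms. Their main theorem \cite[Theorem 5.1]{BS2} says that $\I$ is an integrable Pfaffian system, that it descends to the moduli space of framed connections, and that its integral manifolds are the integrable deformations. More recently, Inaba \cite[Theorem 11.6]{In} proved integrability for generic ramified connections on curves of any genus. Neither \cite{BM} nor \cite{In} covers all the slopes treated in \cite{BS2}.

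The purpose of this paper is to simplify the proof of the theorem of Bremer and Sage. Their argument works with the generators of $\I$. Constancy of the rank is obtained from two auxiliary ideals, a minimal generating set, and the dimensions of coadjoint orbits. Integrability is obtained by differentiating each generator. Inaba's argument constructs horizontal lifts in one and in two infinitesimal parameters and appeals to their uniqueness. We need none of these computations, no second order deformations, and no Stokes data.

The idea is as follows. At each pole $x_i$, a unique formal gauge transformation $\hg_i$ compatible with the framing puts the connection in normal form. If $Q_i$ is the irregular part of the normal form, then
\begin{equation*}
\Om_i=\Ad(\hg_i^{-1})\,dQ_i+\hg_i^{-1}d\hg_i
\end{equation*}
satisfies the Maurer--Cartan equation on the whole space of framed connections. Consider the tangent vectors $v$ that preserve the formal exponents and for which all the series $\Om_i(v)$ are expansions of one rational matrix $Y$. They are closed under the Lie bracket because rational matrices are. Moreover, each such vector can be written down: it moves $\hg_i$ to $(1-\ep\dot Q_i)\hg_i(1+\ep Y)$. This gives the rank of the distribution and, at the same time, identifies it with the kernel of $\I$.

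Most of the ingredients have a history. Formally, $\Om_i$ is the logarithmic derivative of $e^{Q_i}\hg_i$, and its use goes back to \cite{JMU}. Deducing compatibility from such a logarithmic derivative is the dressing argument of soliton theory \cite{DS,SW}. Gluing descriptions of isomonodromy are also known in the unramified case \cite{Hu}, and our first order deformation is an explicit counterpart of Inaba's one-parameter lift. Closest to us, \cite[Proposition 5.9]{BS2} shows, midway through the original proof, that the $\Om_i$ agree with a rational form modulo $\I$. Our contribution is to start from this property and to recover the rest of the theorem by Proposition~\ref{key}.

Section~\ref{types} proves the formal normal form, which is the only induction in the paper. Section~\ref{moduli} describes the moduli spaces, and Section~\ref{deformations} expresses integrable deformations in terms of the $\Om_i$. The facts in these three sections are essentially in \cite{BS1,BS2}; we prove them directly, so that only definitions are taken from those papers. In Section~\ref{ideal}, we recall the ideal $\I$, state the main result (Theorem~\ref{main}), and compute the kernel of $\I$. The proof is completed in Section~\ref{integrability}. Section~\ref{example} illustrates the method in slope $1/n$. Statements in \cite{BS2} are numbered as in the arXiv version.

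\section{Formal Types}\label{types}

In this section, we describe regular strata by means of a grading and prove that the normalizing gauge transformation exists and is unique. Let $F=\C((z))$ and $\fg=\gl_n(\C[[z]])$, and let $\phi:\gl_n(F)\to\gl_n(\C)$ take the coefficient of $z^0$. Fix a positive divisor $e$ of $n$ and an integer $r\ge0$ prime to $e$. In particular, $e=1$ if $r=0$.

We use the basis of \cite[Section 2]{BS2}. Let $\varpi$ and $H$ be the block diagonal matrices with $n/e$ blocks, equal respectively to
\begin{equation*}
E_{12}+\dots+E_{e-1,e}+zE_{e1}\qquad\text{and}\qquad
\diag\bigl(\tfrac{e-1}{2e},\tfrac{e-3}{2e},\dots,\tfrac{1-e}{2e}\bigr).
\end{equation*}
Give the monomial $z^sE_{lm}$ the degree $e(s+H_{ll}-H_{mm})$. Then $\varpi$ has degree one, and the derivation
\begin{equation*}
\delta=z\partial_z+\ad H
\end{equation*}
acts in degree $k$ as multiplication by $k/e$. Write $X_k$ for the degree $k$ component of $X\in\gl_n(F)$. The uniform parahoric filtration of period $e$ is $\fP^k=\{X\mid X_l=0\text{ for }l<k\}$; it satisfies $z\fg\subset\fP^1\subset\fP^0\subset\fg$. Set $P^1=1+\fP^1$, $U=P^1\cap\GL_n(\C)=\phi(P^1)$, and $\fu=\phi(\fP^1)$.

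Let $\ft^\flat$ be the algebra of constant diagonal matrices that are scalar on each block, and let $T^\flat$ be its group of units. The Cartan subalgebra $\ft=\ft^\flat((\varpi))$ is a product of $n/e$ field extensions of $F$ of degree $e$, and $\ft\cap\gl_n(\C)=\ft^\flat$. The trace form is nondegenerate on $\ft$, so
\begin{equation*}
\gl_n(F)=\ft\oplus\fm,\qquad \fm=\ft^\perp .
\end{equation*}
Both summands are $\ft$-bimodules, and both are graded because $\ft$ has a homogeneous $F$-basis. We denote their degree $k$ parts by $\ft(k)$ and $\fm(k)$, and we put $\ft^-=\bigoplus_{-r\le k<0}\ft(k)$.

\begin{definition}
An element $\beta\in\ft(-r)$ is \emph{regular} if its centralizer in $\gl_n(F)$ is $\ft$, it is nonzero when $r>0$, and its eigenvalues are distinct modulo $\Z$ when $r=0$. We let $\fR$ be the union of the cosets $\beta+\fP^{1-r}$ with $\beta$ regular.
\end{definition}

These cosets are the regular strata $(P,r,\beta)$ of \cite{BS2} that are centralized by $T=\ft^\times$. The gauge action $p\cdot\alpha=\Ad(p)\alpha-(d_zp)p^{-1}$ may be written
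\begin{equation}\label{star}
p\cdot(H+a)\frac{dz}{z}=(H+p*a)\frac{dz}{z},\qquad p*a=pap^{-1}-(\delta p)p^{-1}.
\end{equation}
Each coset $\beta+\fP^{1-r}$ is preserved by the action $*$ of $P^1$. It is also preserved by adding $H$, since $H$ has degree zero and vanishes when $r=0$.

\begin{lemma}\label{leading}
Let $\beta$ be regular. Define $L_k:\fm(k)\to\fm(k-r)$ to be $\ad\beta$ if $r>0$ and $k+\ad\beta$ if $r=0$. Then $L_k$ is bijective for every $k\in\Z$.
\end{lemma}

\begin{proof}
The $F$-linear endomorphism $\ad\beta$ of $\fm$ is injective, hence bijective, and it is homogeneous of degree $-r$. This settles the case $r>0$. If $r=0$, then $\fm(k)$ is spanned by the $z^kE_{lm}$ with $l\ne m$, on which $L_k$ acts by $k+\beta_{ll}-\beta_{mm}\neq0$.
\end{proof}

We will allow our series to have coefficients in a ring $R$, which is either the ring of holomorphic functions on a manifold or the ring of dual numbers $\C[\ep]$, $\ep^2=0$. Regularity is then imposed at each point, or modulo $\ep$. Lemma~\ref{leading} still holds, since $\det L_k$ is a unit of $R$. The following is a version of \cite[Theorem 4.13]{BS1}; compare \cite[Theorem 3.1]{BM} and \cite{DS}.

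\begin{proposition}\label{normal}
For each $a\in\fR$ with coefficients in $R$, there is exactly one $p\in P^1$ with coefficients in $R$ such that $p*a\in\ft^-\oplus\ft^\flat$.
\end{proposition}

\begin{proof}
Every $p\in P^1$ factors uniquely as $p=\exp(s)w$ with $s\in\ft\cap\fP^1$ and $w\in1+\fm\cap\fP^1$; indeed, $\exp(s)$ must be the $\ft$-component of $p$. For $b\in\ft$, we have $\exp(s)*b=b-\delta s$. Hence $p*a\in\ft$ if and only if $b=w*a$ lies in $\ft$.

Let $\beta=a_{-r}$, so that necessarily $b\in\beta+\fP^{1-r}$. The equation $b=w*a$ says $\delta w+bw=wa$. For $k\ge1$, its component of degree $k-r$ is
\begin{equation*}
[\beta,w_k]+\tfrac{k-r}{e}\,w_{k-r}+b_{k-r}
=a_{k-r}+\sum_{0<l<k}(w_la_{k-r-l}-b_{k-r-l}w_l).
\end{equation*}
This prescribes $L_kw_k+b_{k-r}$ in terms of $a$ and the $w_l$, $b_{l-r}$ with $l<k$. By Lemma~\ref{leading}, it has a unique solution $w_k\in\fm(k)$, $b_{k-r}\in\ft(k-r)$. Thus $w$ and $b$ exist and are unique. Finally, $\delta$ is bijective on $\ft\cap\fP^1$, so exactly one $s$ removes the terms of positive degree from $b-\delta s$.
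\end{proof}

\section{Moduli spaces of connections}\label{moduli}

We now pass to the projective line. Fix a nonempty finite set $\bfx=\{x_i\}_{i\in I}\subset\proj$, a point $x_0\notin\bfx$, and rational functions $z_i$ with divisors $x_i-x_0$. At each $x_i$, choose $e_i$ and $r_i$ as above. A subscript $i$ marks the objects of Section~\ref{types} formed from $z_i$, $e_i$, and $r_i$; we omit it from $\delta$. We also fix an index $j\in I$ and write $G=\GL_n(\C)$.

\begin{definition}\label{Mdef}
The space $\hM$ consists of the tuples $(\alpha,(U_ig_i)_{i\in I})$ in which $\alpha$ is a rational $\gl_n$-valued one-form with no poles outside $\bfx$, $U_ig_i\in U_i\backslash G$, and
\begin{equation*}
\Ad(g_i)\alpha\in\fR_i\frac{dz_i}{z_i}\qquad\text{for all }i.
\end{equation*}
The group $G$ acts by $h(\alpha,(U_ig_i))=(\Ad(h)\alpha,(U_ig_ih^{-1}))$. We denote the quotient map by $q:\hM\to\tM$.
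\end{definition}

A rational one-form on $\proj$ amounts to a collection of polar parts whose residues add up to zero. Thus $\hM$ is the zero set of the sum of the residues on the manifold $\prod_i\bigl((\fR_i/z_i\fg_i)\times_{U_i}G\bigr)$. This identifies $\hM$ and $\tM$ with the spaces $\hM(\bfx,\mathbf P,\mathbf r)$ and $\tM(\bfx,\mathbf P,\mathbf r)$ of \cite{BS2}, where our $\alpha$ is written $\alpha\nu$.

\begin{lemma}\label{smooth}
The sum of the residues is a submersion. Hence $\hM$ is a manifold, and its tangent vectors are the tuples of Definition~\ref{Mdef} with coefficients in $\C[\ep]$.
\end{lemma}

\begin{proof}
It is enough to show that a single residue $(a,g)\mapsto\Ad(g^{-1})\phi(a)$ is submersive, and by equivariance we may take $g=1$. Suppose that $0\ne X\in\gl_n(\C)$ is orthogonal to the image of the differential under the trace form. The pairing $\Tr\phi(XY)$ puts degrees $k$ and $-k$ in duality, so varying $a$ in $\ft(-r)+\fP^{1-r}$ shows that $X\in\fm(r)+\fP^{r+1}$. In particular, $[X,a]\in\fg$. Varying $g$ gives $\phi([X,a])=0$, so $[X,a]\in z\fg$.

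Let $X_k$ be the lowest nonzero component of $X$. The component $[X_k,a_{-r}]$ of $[X,a]$ lies in $z\fg$ and is a polynomial in $z^{-1}$, so it vanishes. Therefore $X_k\in\ft\cap\gl_n(\C)=\ft(0)$. Since $k\ge r$, we get $k=r=0$. But then $X_k\in\fm$ as well, a contradiction.
\end{proof}

Apply Proposition~\ref{normal} to $\Ad(g_i)\alpha$, using local holomorphic representatives $g_i$. We obtain unique $\hg_i=p_ig_i\in P_i^1g_i$, $Q_i\in\ft_i^-$, and $\lambda_i\in\ft_i^\flat$ such that
\begin{equation}\label{nf}
\hg_i\cdot\alpha=(H_i+\gamma_i)\frac{dz_i}{z_i},\qquad\gamma_i=\delta Q_i+\lambda_i.
\end{equation}
By uniqueness, they do not depend on the representatives, so their coefficients are holomorphic functions on $\hM$. Uniqueness over $\C[\ep]$ shows that their derivatives along a tangent vector can be read off from any solution of \eqref{nf} at the corresponding $\C[\ep]$-point.

Uniqueness also shows that $h\in G$ fixes $Q_i$ and $\lambda_i$ and replaces $\hg_i$ by $\hg_ih^{-1}$. Thus $\phi_j(\hg_j):\hM\to G$ is equivariant, and its fiber over $1$ is a submanifold that meets every orbit once. Identifying $\tM$ with this fiber, we have
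\begin{equation}\label{product}
\hM\cong\tM\times G,
\end{equation}
where $G$ acts by translation on the second factor.

\section{Integrable deformations}\label{deformations}

In this section, we introduce the forms $\Om_i$ and relate them to flat connections. Let $\fk$ be the Lie algebra of rational $n\times n$ matrices with no poles outside $\bfx$. Laurent expansion embeds $\fk$ in each $\gl_n(F_i)$. A $\fk$-valued form will always be holomorphic with values in a finite-dimensional subspace of $\fk$. We use $d_z$ for the differential along $\proj$ and $d$ for the differential in the parameters, which acts on Laurent coefficients. The operator $\nabla X=d_zX+[\alpha,X]$ is applied to the values of forms.

Define $\gl_n(F_i)$-valued one-forms on $\hM$ by
\begin{equation}\label{Omega}
\Om_i=\Ad(\hg_i^{-1})\,dQ_i+\hg_i^{-1}d\hg_i .
\end{equation}

\begin{lemma}\label{structure}
The following identities hold on $\hM$:
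\begin{align}
d\Om_i+\Om_i\wedge\Om_i&=0,\label{MC}\\
d\alpha-\nabla\Om_i&=\Ad(\hg_i^{-1})(d\lambda_i)\frac{dz_i}{z_i}.\label{mixed}
\end{align}
\end{lemma}

\begin{proof}
Conjugation by $\hg_i$ takes $d+\Om_i$ to $d+dQ_i$ and takes $d_z+\alpha$ to $(z_i\partial_{z_i}+H_i+\gamma_i)\frac{dz_i}{z_i}$. Since $\ft_i$ is commutative, $d+dQ_i$ is flat and
\begin{equation*}
[\,d+dQ_i,\ z_i\partial_{z_i}+H_i+\gamma_i\,]=d\gamma_i-\delta\,dQ_i=d\lambda_i.\qedhere
\end{equation*}
\end{proof}

Let $\De$ be a polydisk. A \emph{framed deformation} is a holomorphic map $f:\De\to\hM$, or a holomorphic map to $\tM$ if the trivialization of the bundle is forgotten. In the latter case, the next definition applies to a lift to $\hM$. Lifts exist by \eqref{product}, and any two differ by a gauge transformation $\De\to G$. We keep the same notation for objects on $\hM$ and for their pullbacks to $\De$.

\begin{definition}[{\cite[Section 4]{BS2}}]
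A framed deformation is \emph{integrable} if there is a $\fk$-valued one-form $Y$ on $\De$ for which $\bar\nabla=d_z+d+\alpha+Y$ is flat, that is,
\begin{equation}\label{flat}
dY+Y\wedge Y=0,\qquad d\alpha=\nabla Y.
\end{equation}
It is a \emph{good} integrable deformation if $Y$ can be chosen so that, for each $i$, an element of $P_i^1g_i$ with holomorphic coefficients transforms $\bar\nabla$ into $d_z+d+(H_i+\gamma_i)\frac{dz_i}{z_i}+dQ_i$.
\end{definition}

To \emph{rescale} a framed deformation is to replace each $U_ig_i$ by $U_it_ig_i$, where $t_i:\De\to T_i^\flat$ is holomorphic. This does not affect integrability. Since $t_i$ normalizes $P_i^1$ and $t_i*\gamma_i=\gamma_i$, rescaling fixes $\gamma_i$ and replaces $\hg_i$ by $t_i\hg_i$. It therefore adds $\Ad(\hg_i^{-1})(t_i^{-1}dt_i)$ to $\Om_i$.

\begin{proposition}\label{good}
\mbox{}
\begin{enumerate}
\item A framed deformation is good integrable if and only if there is a $\fk$-valued one-form $Y$ on $\De$ such that $\Om_i=Y$ and $d\lambda_i=0$ for all $i$.
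\item Every integrable deformation has a good rescaling.
\end{enumerate}
\end{proposition}

\begin{proof}
By uniqueness in \eqref{nf}, the gauge transformation in the definition of goodness can only be $\hg_i$. Goodness therefore means that $Y=\Om_i$ for all $i$. In that case, Lemma~\ref{structure} shows that \eqref{flat} is equivalent to $d\lambda_i=0$. This proves (1).

Now let $Y$ be any solution of \eqref{flat}, and put $B=\Ad(\hg_i)(Y-\Om_i)$. Comparing \eqref{flat} with \eqref{mixed} gives $(\delta+\ad\gamma_i)B=d\lambda_i$. The operator $\delta+\ad\gamma_i$ preserves $\ft_i$ and $\fm_i$. It is injective on $\fm_i$, because it acts on a lowest component of degree $k$ by $L_k$. On $\ft_i$ it equals $\delta$, whose image has no terms of degree zero. Hence $d\lambda_i=0$, and $B$ takes values in $\ft_i^\flat$. The connection $d+dQ_i+B$ is conjugate to $d+Y$ and so is flat, which means that $dB=0$. Thus $B=t_i^{-1}dt_i$ for some $t_i:\De\to T_i^\flat$. After rescaling by the $t_i$, we have $\Om_i=Y$.
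\end{proof}

\section{The Differential Ideal}\label{ideal}

In this section, we recall the ideal of Bremer and Sage, state their theorem, and determine the tangent vectors annihilated by the ideal.

\subsection{Generators}
For $X\in\gl_n(F_i)$, let $X_-\in\gl_n(z_i^{-1}\C[z_i^{-1}])\subset\fk$ be its polar part. Define one-forms on $\hM$ by
\begin{equation}\label{Upsilon}
\Up^0=\sum_{i\in I}\bigl(\Ad(\hg_i^{-1})\,dQ_i\bigr)_-,\qquad
\chi=\phi_j(\Om_j-\Up^0),\qquad \Up=\Up^0+\chi .
\end{equation}
For a tangent vector $v$, the matrix $\Up(v)$ is the unique element of $\fk$ that has the same polar part as $\Om_i(v)$ at every $x_i$ and the same constant term as $\Om_j(v)$ at $x_j$.

\begin{definition}
Let $\I$ be the ideal in the sheaf of holomorphic forms on $\hM$ generated algebraically by the coefficients of the forms $d\lambda_i$ and
\begin{align}
\xi_i&=\text{the polar part of }\nabla\Up-d\alpha\text{ at }x_i,\label{xi}\\
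\theta_i&=(dg_i)g_i^{-1}+\phi_i\bigl(\Ad(p_i^{-1})\,dQ_i-\Ad(g_i)\Up\bigr)\pmod{\fu_i},\label{theta}
\end{align}
for $i\in I$.
\end{definition}

This is the ideal of \cite[Section 5.2]{BS2}. There, $\lambda_i$, $dQ_i$, and $\chi$ are called $\hat\Gamma_i^0$, $A'_{\tM,i}$, and $\chi_j$, while $\xi_i$ and $\theta_i$ are $(\Xi_i-[\chi_j,\alpha])\nu$ and $\Theta_i-\Ad(g_i)\chi_j$.

Substituting $\hg_i=p_ig_i$ in \eqref{Omega} gives $\Ad(g_i)\Om_i=\Ad(p_i^{-1})dQ_i+p_i^{-1}dp_i+(dg_i)g_i^{-1}$. Since $p_i^{-1}dp_i$ has values in $\fP_i^1$,
\begin{equation}\label{theta2}
\theta_i=\Ad(g_i)\,\phi_i(\Om_i-\Up)\pmod{\fu_i}.
\end{equation}
In particular, $\I$ does not depend on the representatives $g_i$. We call an ideal \emph{Pfaffian} if it is generated by a subbundle of the cotangent bundle.

\begin{theorem}[Bremer--Sage]\label{main}
\mbox{}
\begin{enumerate}
\item The ideal $\I$ is Pfaffian and independent of $j$, and $d\I\subset\I$. It thus defines a foliation of $\hM$. A map $f:\De\to\hM$ is a good integrable deformation exactly when $f^*\I=0$.
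\item There is a Pfaffian ideal $\bI$ on $\tM$ with $d\bI\subset\bI$ whose pullback generates $\I$. A map $f:\De\to\tM$ is a good integrable deformation exactly when $f^*\bI=0$.
\end{enumerate}
In both cases, $f$ is integrable exactly when the ideal pulls back to zero under some rescaling of $f$.
\end{theorem}

\begin{rmk}
The word ``good'' is implicit in \cite[Theorem 5.1]{BS2}, whose proof goes through the criterion for good deformations in \cite[Corollary 4.13]{BS2}. It cannot be dropped. For instance, take $n=1$, two poles, a constant $\alpha$, and the framings $g_1=1$ and $g_2=\exp(y)$. This deformation is integrable with $Y=0$, but $\theta_2=dy$ when $j=1$.
\end{rmk}

\subsection{The kernel}
For $m\in\hM$, let
\begin{equation*}
\D_m=\{v\in T_m\hM\mid\text{for some }Y\in\fk,\ \Om_i(v)=Y\text{ and }d\lambda_i(v)=0\text{ for all }i\}.
\end{equation*}
By the description of $\Up$ after \eqref{Upsilon}, such a $Y$ must equal $\Up(v)$.

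\begin{proposition}\label{key}
The common kernel at $m$ of the generators of $\I$ is $\D_m$. Moreover, the linear map
\begin{equation*}
\tau=\bigl((dQ_i)_{i\in I},\chi\bigr):T_m\hM\longrightarrow\bigoplus_{i\in I}\ft_i^-\oplus\gl_n(\C)
\end{equation*}
restricts to an isomorphism on $\D_m$.
\end{proposition}

\begin{proof}
Let $K$ be the common kernel at $m$ of the $\xi_i$ and $\theta_i$. By \eqref{mixed} and \eqref{theta2}, $\D_m\subset K$. We show that $\tau$ is injective on $K$ and surjective on $\D_m$. This forces $K=\D_m$, and since the $d\lambda_i$ vanish on $\D_m$, both claims follow.

Suppose that $v\in K$ and $\tau(v)=0$. Then $\Up(v)=0$. By \eqref{xi} and \eqref{theta}, $v$ moves neither the polar parts of $\alpha$ nor the cosets $U_ig_i$. Hence $v=0$.

Now let $\dot Q_i\in\ft_i^-$ and $c\in\gl_n(\C)$ be given. Put $Y=c+\sum_i(\Ad(\hg_i^{-1})\dot Q_i)_-$, so that $X_i=Y-\Ad(\hg_i^{-1})\dot Q_i$ lies in $\fg_i$. Over $\C[\ep]$, define
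\begin{equation*}
\alpha^\ep=\alpha+\ep\nabla Y,\qquad
\hg_i^\ep=(1-\ep\dot Q_i)\,\hg_i\,(1+\ep Y)=\hg_i(1+\ep X_i),\qquad
g_i^\ep=\phi_i(\hg_i^\ep).
\end{equation*}
Apply the three factors of $\hg_i^\ep$ to $\alpha^\ep$ in turn. The factor $1+\ep Y$ takes it to $\alpha$, so \eqref{nf} and \eqref{star} give
\begin{equation}\label{nfep}
\hg_i^\ep\cdot\alpha^\ep=\bigl(H_i+\delta(Q_i+\ep\dot Q_i)+\lambda_i\bigr)\frac{dz_i}{z_i}.
\end{equation}
Since $X_i\in\fg_i$, the matrix $\hg_i^\ep$ is an invertible power series, and so $\hg_i^\ep\in(1+z_i\fg_i)g_i^\ep\subset P_i^1g_i^\ep$. The gauge action of $P_i^1$ preserves $\fR_i\frac{dz_i}{z_i}$. Therefore \eqref{nfep} shows that $(\alpha^\ep,(U_ig_i^\ep))$ satisfies Definition~\ref{Mdef}. Modulo $\ep$ this tuple is $m$, so it is a tangent vector $v\in T_m\hM$.

By uniqueness, \eqref{nfep} is the normal form \eqref{nf} of this $\C[\ep]$-point. Hence
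\begin{equation*}
dQ_i(v)=\dot Q_i,\qquad d\lambda_i(v)=0,\qquad(\hg_i^{-1}d\hg_i)(v)=X_i.
\end{equation*}
It follows that $\Om_i(v)=Y$ for all $i$ and that $\chi(v)=c$. Thus $v\in\D_m$ and $\tau(v)=((\dot Q_i),c)$.
\end{proof}

\section{Integrability}\label{integrability}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}, part (1)]
By Proposition~\ref{key}, the kernels $\D_m$ have constant dimension. They therefore form a subbundle $\D\subset T\hM$, and the generators of $\I$ span its annihilator. So $\I$ is Pfaffian, and it is independent of $j$ because $\D$ is.

Let $v$ and $w$ be local sections of $\D$. By \eqref{MC},
\begin{equation*}
\Om_i([v,w])=v\bigl(\Up(w)\bigr)-w\bigl(\Up(v)\bigr)+[\Up(v),\Up(w)].
\end{equation*}
The right side lies in $\fk$ and does not depend on $i$. Also, $[v,w]$ kills $\lambda_i$, since $v$ and $w$ do. Thus $[v,w]$ is a section of $\D$. This is equivalent to $d\I\subset\I$, and the Frobenius theorem provides the foliation.

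Finally, $f^*\I=0$ means that $f$ is tangent to $\D$, that is, that $\Om_i=\Up$ and $d\lambda_i=0$ on $\De$ for all $i$. This is the criterion of Proposition~\ref{good}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (2)]
An element $h\in G$ fixes $\lambda_i$ and pulls $\Om_i$ back to $\Ad(h)\Om_i$, so $\D$ is $G$-invariant. On the vector field generated by $X\in\gl_n(\C)$, we have $\Om_i=-X$ and $d\lambda_i=0$, so $\D$ contains the tangent spaces to the orbits. In terms of \eqref{product}, it follows that $\D=\bD\times TG$ for a subbundle $\bD\subset T\tM$, which is involutive because $\D$ is. Let $\bI$ be generated by the annihilator of $\bD$. Then $d\bI\subset\bI$, and $q^*\bI$ generates $\I$. If $\hat f$ is a lift of $f:\De\to\tM$, then $f^*\bI=0$ if and only if $\hat f^*\I=0$, and part (1) applies.

The last sentence of the theorem follows from Proposition~\ref{good}(2).
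\end{proof}

\begin{rmk}
The proof of Proposition~\ref{key} shows that the generators $d\lambda_i$ are redundant. It also shows that the coefficients of the $Q_i$ are local coordinates on every leaf in $\tM$, so the leaves have dimension $\sum_inr_i/e_i$.
\end{rmk}

\section{Example}\label{example}

As an illustration, we recover the system of \cite[Section 7]{BS2}. Let $n\ge2$, $x_0=\infty$, $z_i=z-x_i$, $e_i=n$, and $r_i=1$. Then $Q_i=s_i\varpi_i^{-1}$ with $s_i\in\C^\times$. Writing $E_i=\Ad(g_i^{-1})E_{1n}$ and $\varrho_i$ for the residue of $\alpha$ at $x_i$, we have
\begin{equation*}
\alpha=\sum_{i\in I}\Bigl(-\frac{s_iE_i}{nz_i^2}+\frac{\varrho_i}{z_i}\Bigr)dz,\qquad
\Up^0=\sum_{i\in I}\frac{E_i\,ds_i}{z_i}.
\end{equation*}
By \eqref{nf}, $\Ad(g_i)\varrho_i\equiv H_i+\lambda_i-\frac{s_i}{n}\phi_i(\Ad(p_i^{-1})\varpi_i^{-1})$ modulo $\fu_i$. Taking traces shows that $\lambda_i$ is the scalar $\frac1n\Tr\varrho_i$.

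Consider the vectors in $\D$ with $\chi=0$, or equivalently those for which $Y(x_0)=0$. They form an involutive subbundle by the argument of Section~\ref{integrability}, because the elements of $\fk$ that vanish at $x_0$ form a subalgebra. On this subbundle, $\theta_i=0$ and the residue of $\xi_i=0$ read
\begin{align*}
(dg_i)g_i^{-1}&\equiv\sum_{l\ne i}\frac{\Ad(g_i)E_l}{x_i-x_l}\,ds_l
+n\bigl(\Ad(g_i)\varrho_i-H_i-\lambda_i\bigr)\frac{ds_i}{s_i}\pmod{\fu_i},\\
d\varrho_i&=\sum_{l\ne i}\left(\frac{[\varrho_i,E_l]\,ds_l+[\varrho_l,E_i]\,ds_i}{x_i-x_l}
+\frac{[E_i,E_l]\,d(s_is_l)}{n(x_i-x_l)^2}\right).
\end{align*}
These are the isomonodromy equations in slope $1/n$, with the $s_i$ as independent variables.

\end{document}
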